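# Double Elliptic Difference Operators and Their Zeros

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper we prove that the Hamiltonians of the quantum double elliptic system commute, in any number of variables. This was conjectured by Koroteev and Shakirov [KoS].

Our starting point is the main construction of Knop and Sahi [KnS]. They take a determinant whose $i$-th row consists of difference operators in $x_i$, divide by the Vandermonde determinant, and obtain a commuting family. Their operators have rational coefficients and degree one in each shift. The coefficients can be made trigonometric (Macdonald [M]) or elliptic (Ruijsenaars [R]). The remaining step is to make the dependence on the shifts elliptic as well. Such systems have been sought since [BMMM] and [FGNR].

More precisely, let $V(x)=\prod_{i<j}\vartheta(x_i-x_j)$, where $\vartheta$ is the odd theta function of nome $p$, and let $T^\nu$ be the shift by $\hbar\nu$. With a second nome $\omega$ and a parameter $r$, put
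$$\Delta_k=\sum_{\nu\in\mathbb Z^n,\ \sum\nu_i=k}\omega^{\sum_i\binom{\nu_i}2}\,V(x+r\nu)\,T^\nu .$$
Our main result is that *the operators $H_k=\Delta_0^{-1}\Delta_k$ commute pairwise*. This is an identity of power series in $\omega$, and of bounded operators when $\hbar$ is real and $\omega$ is small.

The case $\omega=0$ is Ruijsenaars' theorem, and the case $p=0$ is treated in [MMZ]. The general case was tested to low orders in [KoS], and Grekov and Zotov [GZ] found a determinantal formula. We know of no earlier proof, even in the classical limit. Enriquez and Rubtsov [ER] proved a similar statement for a different family, the maximal minors of a single matrix.

The proof counts zeros. The leading coefficient of a commutator, expanded in $\hbar$, is a quotient of theta functions on an abelian variety. Its numerator vanishes to high order on the diagonals. These zeros exhaust an intersection number, which forces a Poisson bracket to vanish. A normal form then shows that the leading coefficient itself is zero.

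Several ingredients have antecedents. Abelian surfaces of type $(1,n)$ appear in this subject in [BH]. Our intersection number is the Beauville–Bogomolov form [B], used as in [Bo], and the classical geometry behind it is the Lagrangian fibration of [G]. The deformation of periods in Section 5 is a feature of Manin's quantized theta functions [Ma]. Leading coefficients of commutators are studied as obstructions in [GvS].

In the last two sections we construct the joint symmetric eigenfunctions and extend the commutativity to simply laced root systems. We do not address self-duality or the description of eigenfunctions by instanton sums; see [MM].

## 2. The basic construction

Write $e(z)=e^{2\pi iz}$ and $|\nu|=\sum\nu_i$, and let $\langle\ ,\ \rangle$ be the standard bilinear form on $\mathbb C^n$. Fix $r,\hbar,\tau\in\mathbb C$ with $\operatorname{Im}\tau>0$, and put $p=e(\tau)$. The function
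$$\vartheta(z)=\bigl(e(z/2)-e(-z/2)\bigr)\prod_{j\ge1}\bigl(1-p^je(z)\bigr)\bigl(1-p^je(-z)\bigr)$$
is odd, and for $j\in\mathbb Z$ it satisfies
$$\vartheta(z+j)=(-1)^j\vartheta(z),\qquad \vartheta(z+j\tau)=(-1)^je(-j^2\tau/2-jz)\,\vartheta(z).\tag{1}$$
Hence $|\vartheta(z)|\le C\exp\bigl(\pi(\operatorname{Im}z)^2/\operatorname{Im}\tau\bigr)$.

Let $\mathcal D$ be the algebra of finite sums $\sum c_\nu(x)T^\nu$ with meromorphic coefficients, where $T^\nu c(x)=c(x+\hbar\nu)T^\nu$. Each power of $\omega$ occurs in finitely many terms of $\Delta_k$, so $\Delta_k\in\mathcal D[[\omega]]$. Since $\Delta_0\equiv V$ modulo $\omega$, the operator $\Delta_0$ is invertible.

**Definition:** Put $H_k:=\Delta_0^{-1}\Delta_k$ and $\Delta(u):=\sum_{k\in\mathbb Z}u^k\Delta_k$.

**2.1. Theorem.** *For all $n$, $r$, $\hbar$ and $\tau$, the operators $H_k\in\mathcal D[[\omega]]$ commute pairwise.*

Replacing $\nu$ by $\nu+(1,\dots,1)$ gives
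$$H_n=T_1\cdots T_n,\qquad H_{k+n}=\omega^kH_kH_n.\tag{2}$$
All coefficients depend only on the differences $x_i-x_j$, so $H_n$ commutes with every $H_k$. This settles $n\le2$. The proof for $n\ge3$ occupies Sections 4 to 7.

**2.2. Corollary.** *Let $\hbar$ be real, and choose $a\in\mathbb R^n$ such that $V$ has no zero on $ia+\mathbb R^n$. For small $|\omega|$, the $H_k$ are commuting bounded operators on $L^2(ia+\mathbb R^n/\mathbb Z^n)$.*

*Proof:* The $T^\nu$ are unitary. The functions $V(x+r\nu)/V(x)$ are periodic and bounded by $Ce^{C\langle\nu,\nu\rangle}$. Thus $V^{-1}\Delta_k$ converges in norm for small $|\omega|$, and $V^{-1}\Delta_0$ is close to $1$. Now $[H_k,H_l]$ is holomorphic in $\omega$, and its Taylor series is zero. ∎

## 3. Special cases

Put $\psi(u)=\sum_{j\in\mathbb Z}\omega^{\binom j2}u^j$. For $r=0$ we have $\Delta(u)=V\circ\prod_i\psi(uT_i)$, and for $r=\hbar$ we have $\Delta(u)=\prod_i\psi(uT_i)\circ V$. In both cases the theorem is obvious.

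For $\omega=0$ only $\nu\in\{0,1\}^n$ contributes, and we get Ruijsenaars' operators
$$\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac{\vartheta(x_i-x_j+r)}{\vartheta(x_i-x_j)}\ \prod_{i\in I}T_i .\tag{3}$$
The lexicographically highest shift in (3) is $T_1\cdots T_k$. Therefore $H_1,\dots,H_n$ are algebraically independent.

In (3), let $\vartheta(z)$ degenerate to $z$, replace $(r,\hbar)$ by $(-r,-1)$, and conjugate by $\prod_i\Gamma(x_i+1)$. The result is the operator $\mathcal E_k$ of [KnS, Section 6].

The determinantal form of $\mathcal E_k$ survives in general. Let $f_1,\dots,f_n$ be a basis of the entire functions with the same quasi-periodicity as $\vartheta(z+\zeta)\vartheta(z)^{n-1}$. Normalize it so that $\det f_j(x_i)=\vartheta(\zeta+|x|)V(x)$. Expansion by rows gives
$$\det\Bigl(\sum_{a\in\mathbb Z}\omega^{\binom a2}u^af_j(x_i+ar)T_i^a\Bigr)=\sum_ku^k\,\vartheta(\zeta+kr+|x|)\,\Delta_k .$$
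This formula, which we shall not need, is essentially due to [H] for $\omega=0$ and to [GZ] in general.

**Remark:** In [KoS] the theta function is written multiplicatively, which multiplies $\vartheta(z)$ by a constant times $e(z/2)$, and $u$ has the opposite sign. This multiplies all $\Delta_k$ on the left by one function and rescales each $T_i$ by a constant. Neither change affects Theorem 2.1.

## 4. Symbols and theta functions

Through Section 7 we assume $n\ge3$. Let $\mathfrak h=\{x\in\mathbb C^n:|x|=0\}$, of dimension $m=n-1$. Put $Q=\mathfrak h\cap\mathbb Z^n$ and $W=S_n$. The positive roots are the differences $\epsilon_i-\epsilon_j$, $i<j$, of the standard basis vectors, and $\rho$ is half their sum. We use three facts about them.

(R1) We have $\langle\alpha,\alpha\rangle=2$, $\langle\rho,Q\rangle\subseteq\mathbb Z$, and $\sum_{\alpha>0}\langle\alpha,v\rangle\langle\alpha,v'\rangle=n\langle v,v'\rangle$ on $\mathfrak h$. There are $nm/2$ positive roots.

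(R2) The group $W$ acts irreducibly on $\mathfrak h$.

(R3) For each root $\alpha$ there is $\gamma\in Q$ with $\langle\alpha,\gamma\rangle=1$.

Write $\omega=e(\sigma)$, and let the parameters range over the connected domain
$$\mathfrak S=\{(\tau,r,\sigma):\ \operatorname{Im}\tau>0,\ \ \operatorname{Im}\tau\operatorname{Im}\sigma>n(\operatorname{Im}r)^2\}.$$

**Definition:** The *symbol* of $\Delta_k$ is
$$F_k(x,y)=\sum_{|\nu|=k}e\Bigl(\tfrac\sigma2(\langle\nu,\nu\rangle-k)+\langle\nu,y\rangle\Bigr)V(x+r\nu),\qquad x,y\in\mathfrak h .$$

By (R1) and the bound on $\vartheta$, this series converges locally uniformly on $\mathfrak h\times\mathfrak h\times\mathfrak S$. The functions $F_0$ and $F_1$ are linearly independent, since they involve different Fourier modes in $y$.

**4.1. Lemma.** *The function $F_k$ is skew under the diagonal action of $W$. For $\gamma\in Q$,*
$$\begin{aligned}
F_k(x+\gamma,y)&=F_k(x,y+\gamma)=F_k(x,y),\\
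F_k(x+\tau\gamma,\,y+nr\gamma)&=e\bigl(-\tfrac{n\tau}2\langle\gamma,\gamma\rangle-n\langle\gamma,x\rangle\bigr)F_k(x,y),\\
F_k(x+r\gamma,\,y+\sigma\gamma)&=e\bigl(-\tfrac\sigma2\langle\gamma,\gamma\rangle-\langle\gamma,y\rangle\bigr)F_k(x,y).
\end{aligned}$$

*Proof:* Skewness follows from that of $V$. By (1) and (R1), $V$ is $Q$-periodic and
$$V(x+\tau\gamma)=e\bigl(-\tfrac{n\tau}2\langle\gamma,\gamma\rangle-n\langle\gamma,x\rangle\bigr)V(x).$$
This gives the first two lines term by term. For the third, take $\nu+\gamma$ as the summation index. ∎

Let $\Gamma\subset\mathbb C^2$ be the lattice with the positively oriented basis
$$g_1=(1,0),\quad g_2=(\tau,nr),\quad g_3=(0,1),\quad g_4=(r,\sigma).$$
Put $A=\mathbb C^2/\Gamma$ and $Y=(\mathfrak h\times\mathfrak h)/(Q\otimes\Gamma)$. The lemma says that all $F_k$ are sections of one line bundle $L$ on $Y$.

We identify cohomology classes on a torus with constant forms. The Chern class of $L$ is obtained by antisymmetrizing the linear parts of the exponents in Lemma 4.1 (see [BL, 2.1]). Thus
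$$c_1(L)=\langle\ ,\ \rangle\otimes\ell,\qquad \ell=n\,g_1^*\wedge g_2^*+g_3^*\wedge g_4^*,\qquad \int_A\ell^2=2n.\tag{4}$$

For a root $\alpha$ let $D_\alpha=\{\langle\alpha,x\rangle=\langle\alpha,y\rangle=0\}$. By (R3), its image $Y_\alpha\subset Y$ is the whole kernel of the homomorphism $\alpha:Y\to A$. We call the $Y_\alpha$ the *diagonals*. They have codimension two, and each $F_k$ vanishes on them because it is skew.

**Definition:** A point of $\mathfrak S$ is *generic* if

(G1) the numbers $1,\ r,\ \sigma,\ \tau,\ \tau\sigma-nr^2$ are linearly independent over $\mathbb Q$;

(G2) for each $\alpha$, the derivative of $F_0$ in the direction $(\alpha,0)$ is not identically zero on $D_\alpha$.

We have $F_0\to V$ as $\omega\to0$, so (G2) holds outside a proper analytic subset. Hence generic points are dense.

Next we multiply symbols. Let $K$ be the ring of quotients $G/F_0^d$ with $G$ entire on $\mathfrak h\times\mathfrak h$. Treat $\hbar$ as an indeterminate and put $\varepsilon=\hbar/2\pi i$. In orthonormal coordinates, the usual product of symbols is
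$$f*g=\sum_{\kappa\in\mathbb N^m}\frac{\varepsilon^{|\kappa|}}{\kappa!}\,\partial_y^\kappa f\ \partial_x^\kappa g .$$
It makes $K[[\hbar]]$ an associative algebra, and
$$e(\langle\nu,y\rangle)*g=e(\langle\nu,y\rangle)\,g(x+\hbar\nu,y)\qquad(\nu\in\mathfrak h).\tag{5}$$
We normalize the Poisson bracket by $[f,g]=\hbar\{f,g\}+O(\hbar^2)$.

The element $F_0$ is invertible in this algebra, so we can define $h_k$ by $F_0*h_k=F_k$. Each $\hbar$-coefficient of $h_k$ is a universal polynomial in $F_0$, $F_k$ and their derivatives, divided by a power of $F_0$.

**4.2. Lemma.** *If the $h_k$ commute at every point of $\mathfrak S$, then Theorem 2.1 holds.*

*Proof:* Fix $\tau$ and $r$. Expand $H_k$ in $\hbar$ and replace $T^\nu$ by $e(\langle\nu,y\rangle)$. By (5), this turns composition into $*$. The result therefore solves $F_0*h=F_k$ as a series in $\omega$ and $\hbar$, so it is the $\omega$-expansion of $h_k$.

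The shifts occurring in $[H_k,H_l]$ have $|\nu|=k+l$ and give distinct characters of $\mathfrak h$. Hence the coefficient of each $\omega^jT^\nu$ in $[H_k,H_l]$ has zero Taylor series in $\hbar$. That coefficient is an entire function of $(x,\hbar)$ divided by finitely many factors $V(x+\hbar\nu')$. So it vanishes for every $\hbar$. ∎

## 5. The vanishing theorem

Let $B\subset K[[\hbar]]$ be the $\mathbb C$-algebra generated by the $h_k$. The coefficients of its elements can have negative order along the diagonals. We show that this never happens to the leading coefficient. As in [KnS], the reason is that a skew function is divisible by the equation of the mirror.

**5.1. Theorem.** *Let the parameters be generic, and let $b=\hbar^j\beta+O(\hbar^{j+1})$ be an element of $B$. Write $\beta=G/F_0^d$ with $G$ entire and $d\ge1$. Then $G$ is a section of $L^d$ which vanishes to order at least $d$ along every diagonal.*

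*Proof:* Let $\gamma\in Q$. Consider the translations by $\gamma\otimes g$, where $g$ is one of
$$g_1,\quad g_2,\quad g_3,\quad (r-\hbar,\sigma).$$
The last is defined by Taylor expansion in $\hbar$. All four are automorphisms of $(K[[\hbar]],*)$.

By Lemma 4.1, each sends $F_k$ to $U*F_k$, with $U$ invertible and independent of $k$. For the first three, $U$ depends only on $x$. For the fourth, (5) gives $U=e(-\frac\sigma2\langle\gamma,\gamma\rangle-\langle\gamma,y\rangle)$. So these translations fix all $h_k$, and hence $b$. It follows that $\beta$ is invariant under $Q\otimes\Gamma$. Thus $G$ is a section of $L^d$.

Now fix a root $\alpha$ with reflection $s$. Choose $(x^0,y^0)\in D_\alpha$ where the derivative in (G2) is nonzero. For $c\in\mathbb C$ put
$$f_c(x)=f\bigl(x,\ y^0+c(x-x^0)\bigr).$$
This restriction commutes with $s$. Let $\mathcal O=\mathcal O^+\oplus\mathcal O^-$ be the ring of holomorphic germs at $x^0$, split into its $s$-even and $s$-odd parts. For all but at most one $c$, the odd germ $(F_0)_c$ is $\langle\alpha,x\rangle$ times an even unit. Fix such a $c$, and put $\mathcal O'=\mathcal O[1/\langle\alpha,x\rangle]$.

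Let $\Box$ be the Laplacian in $y$. We claim that
$$f\cdot\varphi:=\bigl(e^{c\varepsilon\Box/2}(f*\varphi)\bigr)_c=f_c\,\varphi+O(\hbar)\tag{6}$$
defines an action of $K[[\hbar]]$ on $\mathcal O'[[\hbar]]$. For $f=a(x)e(\langle\nu,y\rangle)$ with $\nu\in\mathfrak h$, formula (6) gives the operator
$$e(-S/\hbar)\circ a(x)T^\nu\circ e(S/\hbar),\qquad S=\langle y^0,x\rangle+\tfrac c2\langle x-x^0,x-x^0\rangle .$$
So $(f*g)\cdot\varphi=f\cdot(g\cdot\varphi)$ holds for such $f$ and $g$. In each order of $\hbar$, this identity is bilinear in finite jets of $f$ and $g$. The functions just considered span all finite jets, which proves the claim.

Since $F_k$ is entire and odd, it maps $\mathcal O^+[[\hbar]]$ to $\mathcal O^-[[\hbar]]$. For $k=0$ this map is bijective modulo $\hbar$, hence bijective. Therefore every $h_k$ preserves $\mathcal O^+[[\hbar]]$, and so does $b$. From
$$b\cdot1=\hbar^j\beta_c+O(\hbar^{j+1})$$
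we conclude that $\beta_c$ is holomorphic. In other words, $\langle\alpha,x\rangle^d$ divides $G_c$.

Thus $G(x^0+z\alpha,\ y^0+cz\alpha)=O(z^d)$ for infinitely many $c$. Consequently the Taylor series of $G(x^0+z\alpha,\ y^0+z'\alpha)$ has no terms of degree less than $d$. The admissible points $(x^0,y^0)$ are dense in $D_\alpha$, and the theorem follows. ∎

## 6. Counting zeros

Let $\Omega$ be the symplectic form $\sum dx_i\wedge dy_i$ on $Y$. For $\chi\in H^4(Y,\mathbb R)$ put
$$\operatorname{vol}(\chi)=\int_Y\chi\wedge(\Omega\wedge\overline\Omega)^{m-1}.$$
If $Z$ is an irreducible subvariety of codimension two, then
$$\operatorname{vol}(Z)=\int_Z\Omega^{m-1}\wedge\overline{\Omega^{m-1}}\ge0 .$$
The inequality is strict if $\Omega|_Z$ is nondegenerate at one smooth point.

**6.1. Lemma.** *We have $\operatorname{vol}\bigl(c_1(L)^2\bigr)=\sum_{\alpha>0}\operatorname{vol}(Y_\alpha)$.*

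*Proof:* For real $v\in\mathfrak h$, let $v^*$ be the pullback of constant forms under $(x,y)\mapsto(\langle v,x\rangle,\langle v,y\rangle)\in\mathbb C^2$. The real orthogonal group preserves $\Omega$. Hence there is a constant $C$ with
$$\operatorname{vol}(v^*\ell^2)=C\langle v,v\rangle^2 .$$

Choose a real orthonormal basis $v_1,\dots,v_m$. Then $c_1(L)=\sum v_i^*\ell$ and $\Omega=\sum v_i^*(dx\wedge dy)$. For $i\ne j$, every term of $\Omega^{m-1}$ contains $v_i^*(dx\wedge dy)$ or $v_j^*(dx\wedge dy)$. Since $\ell$ has type $(1,1)$, we get $v_i^*\ell\wedge v_j^*\ell\wedge\Omega^{m-1}=0$. So the left side equals $mC$.

By (4), the class of $Y_\alpha$ is $\alpha^*\ell^2/2n$, and its volume is $4C/2n$. There are $nm/2$ diagonals, so the right side equals $mC$ too. ∎

**6.2. Lemma.** *For generic parameters, the divisors of $F_0$ and $F_1$ have no common component.*

*Proof:* A rational $2$-form $\ell'$ on $A$ has type $(1,1)$ exactly when $\ell'\wedge dx\wedge dy=0$. This is a rational linear relation among the six determinants $\det(g_i,g_j)$. Up to sign they are
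$$1,\quad r,\quad nr,\quad \sigma,\quad \tau,\quad \tau\sigma-nr^2 .$$
By (G1) the relations form a line, so $\ell'$ is a multiple of $\ell$.

Let $Z$ be the greatest common divisor of $\operatorname{div}F_0$ and $\operatorname{div}F_1$. It is $W$-invariant. By (R2), its class is $\langle\ ,\ \rangle\otimes\ell'$ with $\ell'$ as above. Hence $[Z]=a\,c_1(L)$. By (R3) and (4), the form $c_1(L)$ takes the value $1$ on the lattice, so $a$ is an integer.

If $Z\ne0$, comparing degrees with respect to a Kähler form gives $a=1$ and $\operatorname{div}F_0=Z=\operatorname{div}F_1$. Then $F_1/F_0$ is constant, which is false. ∎

Put $\eta=F_1/F_0$, so that $h_1=\eta+O(\hbar)$.

**6.3. Theorem.** *In the situation of Theorem 5.1 we have $\{\eta,\beta\}=0$.*

*Proof:* Suppose that $\{\eta,\beta\}(z)\ne0$ at a point $z\in Y$ with $F_0(z)\ne0$. Then $d\eta$ and $d\beta$ are independent at $z$. Put
$$Z_1=\operatorname{div}\bigl(F_1-\eta(z)F_0\bigr),\qquad Z_2=\operatorname{div}\bigl(G-\beta(z)F_0^d\bigr).$$
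By Lemma 6.2, no component of $Z_1$ lies in $\{F_0=0\}$. The components of $Z_1$ on which $\beta$ is constant give finitely many values. After moving $z$ slightly along $Z_1$, we may assume that $\beta(z)$ is none of them. Then $Z_1$ and $Z_2$ have no common component, and $Z_1\cdot Z_2$ is an effective cycle of class $d\,c_1(L)^2$.

An intersection multiplicity is at least the product of the multiplicities of the two divisors [F, 12.4]. By Theorem 5.1, each diagonal therefore occurs in $Z_1\cdot Z_2$ at least $d$ times.

There is also a component through $z$. It is not a diagonal, because $F_0(z)\ne0$. It is smooth and symplectic at $z$, because $\{\eta,\beta\}(z)\ne0$. So its volume is positive, and
$$d\operatorname{vol}\bigl(c_1(L)^2\bigr)=\operatorname{vol}(Z_1\cdot Z_2)>d\sum_{\alpha>0}\operatorname{vol}(Y_\alpha).$$
This contradicts Lemma 6.1. ∎

## 7. The normal form and commutativity

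Fix $r$ and $\sigma$ with $\operatorname{Im}\sigma>0$, and let $\tau$ vary. We expand in the variables
$$w_i=e(x_{i+1}-x_i)\quad(1\le i<n),\qquad w_n=p\,e(x_1-x_n).$$
A monomial $w^\kappa$ is a power of $p$ times $e(\langle\bar\kappa,x\rangle)$ with $\bar\kappa\in Q$. We call $\bar\kappa$ its *weight* and $|\kappa|$ its *degree*.

The product formula for $\vartheta$ shows that $e(-\langle\rho,x\rangle)V(x)$ is holomorphic in $w$ wherever $|p|<1$, with value $1$ at $w=0$. So each term of $e(-\langle\rho,x\rangle)F_k$ is holomorphic on one fixed small polydisc. The series converges uniformly on the distinguished boundary, hence on the polydisc. Its value at $w=0$ is $\Theta_k(y+r\rho)$, where
$$\Theta_k(y)=\sum_{|\nu|=k}\omega^{\sum\binom{\nu_i}2}e(\langle\nu,y\rangle).$$

Let $\mathcal M$ be the field of meromorphic functions of $y$, and put $\mathcal R=\mathcal M[[w_1,\dots,w_n]]$. The product $*$ is defined on $\mathcal R[[\hbar]]$, with derivatives taken at fixed $p$. It adds weights and degrees. The left factor $e(\langle\rho,x\rangle)$ cancels from $F_0*h_k=F_k$, so $h_k$ has an expansion in $\mathcal R[[\hbar]]$. By analytic continuation, identities can be tested on these expansions.

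The part of $h_1$ of degree zero is $\eta_0(y)=(\Theta_1/\Theta_0)(y+r\rho)$. By (5),
$$[\eta_0,\,g\,w^\kappa]=\hbar\,u_\kappa\,g\,w^\kappa,\qquad u_\kappa=\frac{\eta_0(y+\hbar\bar\kappa)-\eta_0(y)}\hbar\tag{7}$$
for $g\in\mathcal M[[\hbar]]$.

The function $\Theta_1/\Theta_0$ is $W$-invariant and nonconstant. The directions in which its derivative vanishes identically form a proper $W$-stable subspace, which is zero by (R2). Hence *$u_\kappa$ is a unit of $\mathcal M[[\hbar]]$ whenever $\bar\kappa\ne0$*. This yields a quantum Birkhoff normal form.

**7.1. Lemma.** *There is a $\mathbb C[[\hbar]]$-linear automorphism $\Phi$ of $\mathcal R[[\hbar]]$ such that $\Phi(h_1)$ has weight zero and its part of degree zero is $\eta_0$.*

*Proof:* Let $g=\sum g_\kappa w^\kappa$ be homogeneous of degree $d\ge1$. The derivation $\hbar^{-1}[g,\,\cdot\,]$ raises degrees by $d$, so its exponential is an automorphism. Apply it to an element whose part of degree zero is $\eta_0$. Nothing changes below degree $d$. By (7), the change in degree $d$ is $-\sum u_\kappa g_\kappa w^\kappa$.

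So we can remove the terms of nonzero weight from $h_1$ in degrees $1,2,\dots$ successively. The composite of these automorphisms converges degree by degree. ∎

*Proof of Theorem 2.1:* We first show that $[h_1,h_k]=0$. Otherwise, let $\hbar^j\beta$ be its first term that is not identically zero on $\mathfrak h\times\mathfrak h\times\mathfrak S$. Theorem 6.3 gives $\{\eta,\beta\}=0$ for generic parameters. By continuity this holds for all parameters.

Fix $r$ and $\sigma$ for which $\beta$ is nonzero in $\mathcal R$. Reducing $\Phi$ modulo $\hbar$ gives a Poisson automorphism $\bar\Phi$ of $\mathcal R$, and
$$[\Phi(h_1),\Phi(h_k)]=\hbar^j\,\bar\Phi(\beta)+O(\hbar^{j+1}).$$
Elements of weight zero do not depend on $x$, so they commute. Since $\Phi(h_1)$ has weight zero, the left side has no term of weight zero. Hence neither has $\bar\Phi(\beta)$.

On the other hand, $\{\bar\Phi(\eta),\bar\Phi(\beta)\}=0$. So the part of $\bar\Phi(\beta)$ of lowest degree Poisson commutes with $\eta_0$. By (7), it has weight zero. This is a contradiction.

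Now let $r$ and $\sigma$ be arbitrary. We know that $\Phi(h_k)$ commutes with $\Phi(h_1)$. So does the sum of its terms of nonzero weight. Applying (7) in the lowest degree shows that this sum is zero. Thus all $\Phi(h_k)$ have weight zero, and they commute. Lemma 4.2 finishes the proof. ∎

## 8. The eigenfunctions

Put $X_i=e(x_i)$, $q=e(\hbar)$ and $t=e(r)$, and read $t^a$ as $e(ar)$. Assume that $q$ and $t$ are algebraically independent. Let $\Lambda$ be the ring of symmetric Laurent polynomials in $X$. It has the basis of Macdonald polynomials $P_\lambda$, indexed by integers $\lambda_1\ge\dots\ge\lambda_n$.

Since $\Delta_k$ takes symmetric functions to skew ones, $V^{-1}\Delta_k$ preserves $\Lambda[[p,\omega]]$. Hence so does $H_k$. At $p=\omega=0$, formula (3) gives Macdonald's operators up to powers of $t$. By [M, VI.4], we then have
$$V^{-1}\Delta(u)P_\lambda=\prod_i(1+u\,q^{\lambda_i}t^{\rho_i})\,P_\lambda .\tag{8}$$

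The next theorem is the double elliptic form of the eigenvalue equations in [KnS, Section 4]. For $\omega=0$ the eigenfunctions are studied in [LNS].

**8.1. Theorem.** *For each $\lambda$ there are $\mathcal P_\lambda\in\Lambda[[p,\omega]]$ and $c,\xi_1,\dots,\xi_n\in\mathbb C[[p,\omega]]$, with constant terms $P_\lambda$, $1$ and $q^{\lambda_i}t^{\rho_i}$, such that*
$$\Delta_0^{-1}\Delta(u)\,\mathcal P_\lambda=c\prod_i\psi(u\xi_i)\ \mathcal P_\lambda .$$
*Every solution $f\in\Lambda[[p,\omega]]$ of the vanishing conditions*
$$\Delta(-1/\xi_i)f=0\qquad(1\le i\le n)$$
*is a $\mathbb C[[p,\omega]]$-multiple of $\mathcal P_\lambda$, and conversely.*

*Proof:* By (8), the constant term of $H_1$ is diagonal with distinct eigenvalues. So $H_1\mathcal P_\lambda=E_1\mathcal P_\lambda$ can be solved order by order, with the coefficient of $P_\lambda$ kept equal to $1$.

An eigenvector for $E_1$ whose coefficient of $P_\lambda$ is zero must vanish, as its terms of lowest order show. Hence the eigenspace is spanned by $\mathcal P_\lambda$. Theorem 2.1 now gives $H_k\mathcal P_\lambda=E_k\mathcal P_\lambda$ for all $k$.

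Let $E'_k$ be the coefficient of $u^k$ in $c\prod\psi(u\xi_i)$. By (8), the stated constant terms solve the equations $E'_k=E_k$, $0\le k\le n$, at $p=\omega=0$. The Jacobian there is invertible, because the numbers $q^{\lambda_i}t^{\rho_i}$ are distinct. The formal implicit function theorem provides $c$ and the $\xi_i$. Since $E'_{k+n}=\omega^k\xi_1\cdots\xi_nE'_k$, comparison with (2) gives $E'_k=E_k$ for all $k$.

We have $\psi(-1)=0$, so $\mathcal P_\lambda$ satisfies the vanishing conditions. If $f$ is any solution, (8) shows that its terms of lowest order are multiples of $P_\lambda$. Subtract the corresponding multiple of $\mathcal P_\lambda$ and repeat. ∎

## 9. Scholium

The argument is not confined to the symmetric group. Take an irreducible simply laced root system of rank $m\ge2$, with root lattice $Q$ and weight lattice $P$. Put $V(x)=\prod_{\alpha>0}\vartheta(\langle\alpha,x\rangle)$. For a coset $k\in P/Q$, let $c_k$ be the minimum of $\langle\nu,\nu\rangle$ on $k$, and define
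$$\Delta_k=\sum_{\nu\in k}\omega^{(\langle\nu,\nu\rangle-c_k)/2}\,V(x+r\nu)\,T^\nu .$$

**9.1. Theorem.** *The operators $\Delta_0^{-1}\Delta_k$, $k\in P/Q$, commute pairwise.*

*Proof:* We may assume $P\ne Q$. Properties (R1) to (R3) hold with $n$ replaced by the Coxeter number. Let any nonzero coset play the part of the index $1$. In Section 7, take as variables the $e(-\langle\alpha_i,x\rangle)$ for the simple roots $\alpha_i$, together with $p\,e(\langle\tilde\alpha,x\rangle)$ for the highest root $\tilde\alpha$. With these substitutions, Sections 4 to 7 apply without further change. ∎

This gives three commuting operators for $D_m$ and two for $E_6$, fewer than the rank. We have not been able to construct the missing ones.

**Conjecture.** For $D_m$, $E_6$ and $E_7$, these operators belong to a commuting family of $m$ algebraically independent $W$-invariant operators in $\mathcal D[[\omega]]$, with shifts in $P$.

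## 10. References

[B] Beauville, A.: Variétés kähleriennes dont la première classe de Chern est nulle. *J. Differential Geom.* **18** (1983), 755–782

[BL] Birkenhake, C.; Lange, H.: Complex Abelian Varieties, 2nd ed. Springer 2004

[Bo] Boucksom, S.: Divisorial Zariski decompositions on compact complex manifolds. *Ann. Sci. École Norm. Sup.* **37** (2004), 45–76

[BH] Braden, H.W.; Hollowood, T.J.: The curve of compactified 6D gauge theory and integrable systems. *JHEP* **12** (2003), 023

[BMMM] Braden, H.W.; Marshakov, A.; Mironov, A.; Morozov, A.: On double-elliptic integrable systems 1. A duality argument for the case of SU(2). *Nuclear Phys. B* **573** (2000), 553–572

[ER] Enriquez, B.; Rubtsov, V.: Commuting families in skew fields and quantization of Beauville's fibration. *Duke Math. J.* **119** (2003), 197–219

[FGNR] Fock, V.; Gorsky, A.; Nekrasov, N.; Rubtsov, V.: Duality in integrable systems and gauge theories. *JHEP* **07** (2000), 028

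[F] Fulton, W.: Intersection Theory, 2nd ed. Springer 1998

[GvS] Garay, M.; van Straten, D.: Classical and quantum integrability. *Mosc. Math. J.* **10** (2010), 519–545

[GZ] Grekov, A.; Zotov, A.: Characteristic determinant and Manakov triple for the double elliptic integrable system. *SciPost Phys.* **10** (2021), 055

[G] Gulbrandsen, M.G.: Lagrangian fibrations on generalized Kummer varieties. *Bull. Soc. Math. France* **135** (2007), 283–298

[H] Hasegawa, K.: Ruijsenaars' commuting difference operators as commuting transfer matrices. *Comm. Math. Phys.* **187** (1997), 289–325

[KnS] Knop, F.; Sahi, S.: Difference equations and symmetric polynomials defined by their zeros. *Internat. Math. Res. Notices* (1996), 473–486

[KoS] Koroteev, P.; Shakirov, S.: The quantum DELL system. *Lett. Math. Phys.* **110** (2020), 969–999

[LNS] Langmann, E.; Noumi, M.; Shiraishi, J.: Construction of eigenfunctions for the elliptic Ruijsenaars difference operator. *Comm. Math. Phys.* **391** (2022), 901–950

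[M] Macdonald, I.G.: Symmetric Functions and Hall Polynomials, 2nd ed. Oxford Univ. Press 1995

[Ma] Manin, Yu.I.: Quantized theta-functions. *Progr. Theoret. Phys. Suppl.* **102** (1990), 219–228

[MM] Mironov, A.; Morozov, A.: On the status of DELL systems. *Nuclear Phys. B* **999** (2024), 116448

[MMZ] Mironov, A.; Morozov, A.; Zenkevich, Y.: Duality in elliptic Ruijsenaars system and elliptic symmetric functions. *Eur. Phys. J. C* **81** (2021), 461

[R] Ruijsenaars, S.N.M.: Complete integrability of relativistic Calogero–Moser systems and elliptic function identities. *Comm. Math. Phys.* **110** (1987), 191–213
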